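# Calabi–Yau rigidity and formality of compact Lie groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Away from its torsion primes, a simply connected compact Lie group has the same Calabi–Yau loop algebra as a product of odd spheres, even over complex cobordism. Its chain-level string topology is therefore that of a product of spheres. We prove Mukilraj's conjecture on formality with duality and extend it to all simply connected compact Lie groups in characteristic 2. Its cyclic refinement fails in every positive characteristic. We also determine the Chas–Sullivan BV algebra of every simply connected compact Lie group over every field.

## 1. Introduction

Let $G$ be a compact connected Lie group whose rational homology has generators in degrees $n_1,\dots,n_r$. Put $X=\prod S^{n_i}$, and let $\Gamma$ be the torsion subgroup of $\pi_1G$. The *torsion primes* of $G$ are those at which $H_*(G;\mathbb Z)$ has torsion, and $N$ denotes their product. Write $\mathbb H_*(LG)=H_{*+\dim G}(LG)$.

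### Previous results

Hepworth [He] expressed the BV algebra $\mathbb H_*(LG)$ through the Hopf algebras of $G$ and $\Omega G$. Explicit computations include those of Tamanoi for $SU(n)$ and complex Stiefel manifolds, Hepworth for $SO(n)$ mod 2, and Kupers for $Sp(n)$ and for $G_2$ mod 2. See [Mu, §1].

The strongest general result is due to Mukilraj [Mu]. If $N$ is invertible in a commutative ring $R$, then
$$\mathbb H_*(LG;R)\cong\mathbb H_*(LX;R)\otimes R[\Gamma]$$
as BV algebras. This isomorphism is constructed only on homology. For simply connected $G$ and such $R$, [Mu, Conjecture 8.11] predicts that $C^*(G;R)$ is formal compatibly with Poincaré duality. The analogue for $S^2$ over $\mathbb F_2$ is false [Me, MNO].

Evans and Lekili [EL, §2] proved that $C^*(G)$ and $C_*(\Omega G)$ are formal mod $p$ at non-torsion primes, without considering duality. They asked what happens at torsion primes.

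### New results

For an $E_\infty$-ring spectrum $E$, write $E[Y]=E\otimes\Sigma^\infty_+Y$. Let $HH$ denote Hochschild homology over $E$, with its action of the circle $\mathbb T$. For pointed connected $M$ there is an equivariant equivalence $HH(E[\Omega M])\simeq E[LM]$, natural and compatible with products [NS, §IV.3]. Constant loops give
$$c\colon E_*(M)\longrightarrow\pi_*E[LM]^{h\mathbb T}.$$
An overline denotes the underlying nonequivariant class.

For a closed $E$-oriented manifold, $c[M]$ is the *Calabi–Yau structure* of $E[\Omega M]$. It is the input for the chain-level string topology of [BR].

We orient spheres by their standard stable framings. We orient $G$ by writing it, as a manifold, as a torus times a semisimple group and using left-invariant framings.

**Theorem A.** *Let $E$ be any $E_\infty$-algebra over $MU[1/N]$, for example an ordinary commutative ring containing $1/N$. There is an equivalence of $E_1$-algebras over $E$*
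$$E[\Omega X]\otimes_EE[\Gamma]\ \simeq\ E[\Omega G]$$
*carrying $c[X]\otimes1$ to $c[G]$. The same holds for complex and quaternionic Stiefel manifolds, with $N=1$ and $\Gamma=1$.*

Thus every invariant of these Calabi–Yau algebras agrees, including the framed $E_2$-algebras of [BR]. For example, these structures do not distinguish $SU(n)$ from $S^3\times\dots\times S^{2n-1}$ over $\mathbb Z$ or $MU$. Passing to homology recovers Mukilraj's theorem, by [Ma].

Theorem A fails over the sphere spectrum: $Sq^2\ne0$ on $H^2(\Omega SU(3);\mathbb F_2)$, whereas $\Omega X$ is stably a wedge of spheres.

A *trace* on a dg algebra $B$ over $R$ is a class in $H_*\operatorname{RHom}(HH(B),R)=HH^{-*}(B;B^\vee)$. An $E_\infty$-algebra has a $\mathbb T$-invariant augmentation $HH(B)\to B$. Composing it with integration gives traces $\theta$ on $C^*(M;R)$ and $\Theta$ on $H^*(M;R)$.

Call $M$ *formal with duality* if some $A_\infty$ quasi-isomorphism $f\colon H^*(M;R)\to C^*(M;R)$ satisfies $f^*\theta=\Theta$. Call it *cyclically formal* if this equality holds for the $\mathbb T$-invariant traces.

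**Theorem B.** *Let $G$ be simply connected.*

1. *$G$ is formal with duality over every commutative ring containing $1/N$. Thus Mukilraj's conjecture holds.*
2. *$G$ is formal with duality over every field of characteristic 2. At an odd torsion prime, $C^*(G)$ is not formal.*
3. *No closed connected oriented manifold of positive dimension is cyclically formal over a field of positive characteristic.*

Part 2 and Lemma 4 below answer the question of Evans and Lekili for simply connected groups. Part 3 shows why Theorem A does not come from a comparison of both sides with their cohomology.

Now let $G$ be simply connected and $k$ a field of characteristic $p>0$. The known cohomology rings (§6) have the following form, with $|x_i|=n_i$ odd. At a torsion prime, $n_i$ denotes these mod $p$ degrees.

- For $p=2$, $H^*(G;k)=\bigotimes_{i=1}^r k[x_i]/(x_i^{h_i})$. Each $h_i\ge 2$ is a power of 2, and $h_i\ge4$ exactly for $i\le s$. Put $d_j=h_jn_j-2$.
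- For $p$ odd, $H^*(G;k)=\Lambda(x_1,\dots,x_r)\otimes\bigotimes_{j=1}^s k[y_j]/(y_j^p)$, with $|y_j|=p(n_j-1)+2$. Put $d_j=p|y_j|-2$.

**Theorem C.** *There is an isomorphism of BV algebras*
$$\mathbb H_*(LG;k)\cong\frac{k[z_1,\dots,z_r,w_1,\dots,w_s]}{(z_1^p,\dots,z_s^p)}\otimes H^{-*}(G;k),\qquad \Delta=\sum_{i=1}^r\frac{\partial}{\partial z_i}\frac{\partial}{\partial x_i},$$
*where $|z_i|=n_i-1$ and $|w_j|=d_j$. Two simply connected compact Lie groups have isomorphic BV algebras over $k$ if and only if their cohomology algebras over $k$ are isomorphic.*

We make no claim about Calabi–Yau equivalences at torsion primes.

## 2. A product formula for constant loops

Let $G$ be simply connected, put $R_0=\mathbb Z[1/N]$, and order the degrees so that $n_1\le\dots\le n_r$. Classically,
$$H_*(\Omega G;R_0)=R_0[z_1,\dots,z_r],\qquad H_*(G;R_0)=\Lambda(\sigma z_1,\dots,\sigma z_r),$$
where $\sigma$ is the homology suspension [Mu, §§3, 5, 6].

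Let $M=G$ and $t=0$, or let $M$ be $SU(n)/SU(m)$ or $Sp(n)/Sp(m)$, with $t$ the rank of the subgroup. The space $M$ is $(n_{t+1}-1)$-connected. The projection $\pi\colon G\to M$ maps the subalgebras on the generators with $i>t$ isomorphically onto $H_*(\Omega M;R_0)$ and $H_*(M;R_0)$.

Pointwise multiplication makes $E_*(LG)$ a ring and $E_*(LM)$ a module over it.

**Lemma 1.** *Let $E$ be $MU[1/N]$ or $R_0$. Let $\beta_i\in E_{n_i}(LG)$, and suppose that $a_i=\mathrm{ev}_*\beta_i$ reduces to $\pm\sigma z_i$ in ordinary homology. Then $E_*(G)=\Lambda_{E_*}(a_1,\dots,a_r)$, the module $E_*(M)$ is its quotient by $(a_1,\dots,a_t)$, and*
$$(L\pi)_*(\beta_r\cdots\beta_{t+1})=\bar c\,\pi_*(a_r\cdots a_{t+1}).$$

*Proof.* The squarefree monomials $a_S$ lift a basis of ordinary homology, so they form a basis of $E_*(G)$. This ring is torsion-free and rationally graded commutative. Hence the $a_i$ anticommute and square to zero. For $i\le t$ we have $\pi_*a_i=0$, by connectivity and because $E_*$ is even. This gives the description of $E_*(M)$.

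Multiplication $\Omega G\times G\to LG$ is a homeomorphism, so
$$\beta_i=\sum_S o_S\,\bar c(a_S),\qquad o_S\in E_*(\Omega G).$$
The ring $E_*(\Omega G)$ is even and connective, with $E_0(\Omega G)=E_0$. Applying $\mathrm{ev}_*$ shows that the terms with $|o_S|=0$ sum to $\bar c(a_i)$.

In every other term, $|a_S|$ is odd and less than $n_i$. So $S$ is a nonempty subset of $\{1,\dots,i-1\}$, and $a_S$ annihilates $\pi_*(a_{i-1}\cdots a_{t+1})$. The formula follows by induction on $i$. ∎

## 3. Frobenius determines the cyclic lift

In this section $E=MU[1/N]$, and $X$ is a product of odd spheres of dimension at least 3. We show that an equivalence preserving the underlying Hochschild class of a framed manifold automatically preserves its Calabi–Yau structure.

Let $n=p^j>1$ be a prime power, and let $\chi$ be the character $\zeta\mapsto\zeta^{n/p}$ of $C_n\subset\mathbb T$. For a spectrum $Y$ with $\mathbb T$-action put
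$$Y^{\tau n}=\operatorname{colim}_m\,(S^{m\chi}\otimes Y)^{hC_n}.$$
This is the geometric fixed point spectrum of the Borel completion of $Y$, and it is lax symmetric monoidal in $Y$. There is a natural map $\gamma_n\colon Y^{h\mathbb T}\to Y^{\tau n}$.

Writing $[m](u)$ for the $m$-series of the formal group law, we have
$$\pi_*E^{hC_n}=E_*[[u]]/([n](u)),\qquad \pi_*E^{\tau n}=(\pi_*E^{hC_n})[v^{-1}],\qquad v=[n/p](u).$$
In particular $\pi_*E^{\tau n}$ is even.

We use three standard facts.

**(F1)** The cyclotomic structure gives maps $\varphi_n\colon THH(A)\simeq\Phi^{C_n}THH(A)\to THH(A)^{\tau n}$. They are natural in the ring spectrum $A$ and compatible with external products. For $A=\mathbb S[\Omega M]$, the map $\varphi_n$ is induced by $n$-fold iteration of loops $LM\to(LM)^{C_n}$ [BHM, A+].

**(F2)** The ring $\pi_*THH(MU)$ is an exterior algebra over $MU_*$ on generators of odd degree; see [Ro].

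**(F3)** For connected $Y$, there is a $\mathbb T$-equivariant splitting [CC]
$$\mathbb S[L\Sigma Y]\simeq\mathbb S\oplus\bigoplus_{g\ge1}\Sigma^\infty\,\mathbb T_+\wedge_{C_g}Y^{\wedge g}.$$

The next lemma is modelled on the injectivity of Witt ghost coordinates for torsion-free rings.

**Lemma 2.** *Let $\xi\in\pi_*E[LX]^{h\mathbb T}$. If $\bar\xi=0$ and $\gamma_n\xi=0$ for all prime powers $n$, then $\xi=0$.*

*Proof.* First let $x\in\pi_*E^{hC_n}$ restrict to zero on $C_{n/p}$ and vanish in $\pi_*E^{\tau n}$. Then $x$ is divisible by $v$, and $v^mx=0$ for some $m$. Write $[n](u)=[p](v)=v(p+v\,b(v))$. Then $px=-v\,b(v)x$, so $p^mx=0$.

The ring $E_*[[u]]/([n](u))$ has no $p$-torsion: either $p$ is invertible, or $[n](u)$ is nonzero in the domain $(E_*/p)[[u]]$. Hence $x=0$.

Now let $g$ be arbitrary. Suppose that $x\in\pi_*E^{hC_g}$ vanishes in $\pi_*E$ and in $\pi_*E^{\tau n}$ for every prime power $n\mid g$. By induction it vanishes on each Sylow subgroup. The wedge of their classifying spaces maps to $BC_g$ by a homology isomorphism, so $x=0$.

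This proves the assertion of the lemma with $E[\mathbb T/C_g]$ in place of $E[LX]$. Indeed, that spectrum is coinduced from the trivial $C_g$-spectrum $\Sigma E$. Its $C_g$-equivariant evaluation map to $\Sigma E$ identifies its homotopy $\mathbb T$-fixed points with $\Sigma E^{hC_g}$.

The assertion also holds for $E$ with trivial action. For $p\nmid N$, a class as in the lemma is divisible by every $[p^j](u)\in(p,u)^j$, and so vanishes.

Finally, $(S^{2m})^{\wedge g}$ is the sphere of a complex representation of $C_g$. By (F3) and the Thom isomorphism, $E[LS^{2m+1}]$ is a sum of shifts of $E$ and of the spectra $E[\mathbb T/C_g]$. The same holds for $E[LX]$, since
$$\mathbb T/C_g\times\mathbb T/C_{g'}\cong\mathbb T/C_{\gcd(g,g')}\times S^1,$$
with trivial action on the last factor. The shifts tend to infinity, so the sum is also a product. The lemma follows by projecting to each factor. ∎

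The corresponding statement over $\mathbb Z$ fails already for $E[\mathbb T/C_4]$. This is why we use $MU$ even for the integral case of Theorem A.

**Proposition 3.** *Let $M$ be a pointed connected space, let $\alpha\in\pi_d\mathbb S[M]$, and let $f\colon E[\Omega X]\to E[\Omega M]$ be an equivalence of $E_1$-algebras over $E$. If $f_*\bar c[X]=\bar c\,\alpha$, then $f_*c[X]=c\,\alpha$.*

*Proof.* Call $\xi\in\pi_*THH(A)^{h\mathbb T}$ *Frobenius-fixed* if $\gamma_n\xi=\varphi_n\bar\xi$ for every prime power $n$. These classes form a subgroup, and ring maps preserve them. Iteration fixes constant loops. So by (F1), constant loops take stable homotopy classes to Frobenius-fixed classes.

Put $A=E[\Omega X]$, and let $\rho\colon THH(A)\to HH(A)$ be the natural map. Both $[X]$ and $\alpha$ are stable homotopy classes. Therefore
$$c[X]-f_*^{-1}c\,\alpha=\rho\xi$$
for a Frobenius-fixed class $\xi$. By hypothesis $\rho\bar\xi=0$.

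Nonequivariantly, $THH(A)=THH(E)\otimes_EE[LX]$, and $E_*(LX)$ is free over $E_*$. By (F2) we can therefore write $\bar\xi=\sum_i\iota_i\eta_i$, with $\iota_i\in\pi_*THH(E)$ of odd degree. Then
$$\gamma_n\rho\xi=\rho\varphi_n\bar\xi=\sum_i(\rho\varphi_n\iota_i)(\rho\varphi_n\eta_i)=0,$$
because $\rho\varphi_n\iota_i$ lies in $\pi_{\rm odd}E^{\tau n}=0$. Lemma 2 gives $\rho\xi=0$. ∎

## 4. Proof of Theorem A

By base change we may assume $E=MU[1/N]$. First let $M$ be as in §2, and put $X=S^{n_r}\times\dots\times S^{n_{t+1}}$.

**The equivalence.** We use the construction of Evans and Lekili [EL, §2], which goes back to Munkholm. Lift $z_i$ to $E_*(\Omega G)$. By James's theorem, $E[\Omega S^{n_i}]$ is the free $E_1$-algebra on a class of degree $n_i-1$. So $z_i$ defines a map $f_i\colon E[\Omega S^{n_i}]\to E[\Omega G]$. With $\mu\colon G^{r-t}\to G$ the multiplication, put
$$f=E[\Omega(\pi\mu)]\circ(f_r\otimes\dots\otimes f_{t+1})\colon E[\Omega X]\longrightarrow E[\Omega M].$$
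This is a map of $E_1$-algebras. It takes the monomial basis to a basis of $E_*(\Omega M)$, so it is an equivalence.

**The Hochschild class.** Put $\beta_i=f_{i*}\bar c[S^{n_i}]$ and $a_i=\mathrm{ev}_*\beta_i$. In $H_{n_i}(LS^{n_i};\mathbb Z)=\mathbb Z$, the class $\bar c[S^{n_i}]$ is, up to sign, $\Delta$ of the generator of $H_{n_i-1}(\Omega S^{n_i})$. Hence $a_i$ reduces to $\pm\mathrm{ev}_*\Delta z_i=\pm\sigma z_i$. Lemma 1 gives
$$f_*\bar c[X]=\bar c\,\pi_*(a_r\cdots a_{t+1}).$$
Rescale $z_r$ by a unit so that $\pi_*(a_r\cdots a_{t+1})=[M]$ in ordinary homology. We claim that this equality holds in $E_*(M)$.

The manifold $M$ has a stable framing whose underlying stable complex structure is $G$-invariant. For $M=G$ this is the left-invariant framing. A Stiefel manifold is a regular level set of the invariant function $Z\mapsto Z^*Z$ on a complex representation of $G$, and we use the resulting framing.

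Let $g\colon P\to G$ represent a complex bordism class. The diffeomorphism $(y,m)\mapsto(y,g(y)m)$ of $P\times M$ has block triangular differential, so it preserves the stable complex structure up to homotopy. It identifies the action map with the projection to $M$. Thus $E_*(G)$ acts on $[M]$ through its augmentation, and every $a_i$ kills $[M]$.

By Lemma 1, $[M]$ is then a multiple of $\pi_*(a_r\cdots a_{t+1})$. The coefficient lies in $E_0$, so our normalization makes it 1. This proves the claim.

Since $M$ is stably framed, $[M]$ is a stable homotopy class. Proposition 3 gives $f_*c[X]=c[M]$.

**General $G$.** As a manifold, $G$ is a torus times $G'=\widetilde G/\Gamma$, with $\widetilde G$ simply connected. The torus is a common factor of $G$ and $X$, so we may discard it. The order of $\Gamma$ is invertible in $R_0$, and the covering $\pi\colon\widetilde G\to G'$ is an $R_0$-homology isomorphism [Mu, §3].

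The homomorphism $\Gamma\to(\pi_0E[\Omega G'])^\times$ lifts to a map $B\Gamma\to BGL_1(E[\Omega G'])$. Indeed, the obstructions lie in positive-degree cohomology of $\Gamma$ with coefficients in $R_0$-modules. We obtain an algebra map $E[\Gamma]\to E[\Omega G']$.

Multiplying it with $E[\Omega\pi]$, using the group law of $G'$, gives an algebra map
$$E[\Omega\widetilde G]\otimes_EE[\Gamma]\longrightarrow E[\Omega G'].$$
It is an isomorphism on homotopy groups, component by component, and it sends $c[\widetilde G]\otimes1$ to $c\,\pi_*[\widetilde G]$.

Both $\pi_*[\widetilde G]$ and $[G']$ are killed by all the $a_i$, so they are proportional. Ordinary homology shows that $\pi_*[\widetilde G]=|\Gamma|\,[G']$. Finally, a self-map of degree $|\Gamma|$ of one sphere factor induces an automorphism of $E[\Omega X]$ that multiplies $c[X]$ by $|\Gamma|$. Its inverse removes the extra factor. ∎

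## 5. Proof of Theorem B(1) and B(3)

**Part 1.** By base change it suffices to work over $R_0$. Put $C=C^*(G;R_0)$.

For a simply connected finite complex $M$, Jones's isomorphism $J$ identifies $H_*(LM)$ with the traces on $C^*(M)$ [Jo]. It is natural, respects cross products, and intertwines $\Delta$ with Connes' operator. It identifies $\mathrm{ev}_*$ with restriction along $C^*(M)\to HH(C^*(M))$. For a manifold, $J\bar c[M]=\theta$.

Let $\Lambda_i=R_0\oplus R_0x_i$, with $|x_i|=n_i$ and $x_i^2=0$. An augmented $A_\infty$-map $C\to\Lambda_i$ is the same as a cocycle of degree $n_i-1$ on the bar construction of $C$. By Adams's theorem, the dual of this bar construction computes $H_*(\Omega G)$. The linear term of a cocycle representing $z_i$ represents $a_i=\pm\sigma z_i$. So there is a map $g_i\colon C\to\Lambda_i$ given on $H^{n_i}$ by $a_i$. Rescale $z_r$ so that $a_r\cdots a_1=[G]$.

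Consider the $A_\infty$-map
$$g\colon C\xrightarrow{\ \mu^*\ }C^*(G^r)\simeq C^{\otimes r}\xrightarrow{\ g_r\otimes\dots\otimes g_1\ }\Lambda_r\otimes\dots\otimes\Lambda_1.$$
The dual of $H(g)$ takes the monomial basis to the basis $a_S$ of $H_*(G)$. Hence $g$ is a quasi-isomorphism.

Let $\Theta_i$ be the trace on $\Lambda_i$ given by the coefficient of $x_i$, and put $\beta_i=J^{-1}g_i^*\Theta_i$. Then $\mathrm{ev}_*\beta_i=a_i$, and Lemma 1 gives
$$g^*(\Theta_r\otimes\dots\otimes\Theta_1)=J(\beta_r\cdots\beta_1)=J\bar c[G]=\theta.$$
The algebra isomorphism $H(g)$ identifies the target of $g$ with $H^*(G)$, and the tensor product trace with $\Theta$. A homotopy inverse of $g$ is the required map. ∎

**Part 3.** Let $k$ have characteristic $p$, and let $d=\dim M>0$. For any $E_1$-algebra $B$, edgewise subdivision gives a natural $C_p$-equivariant map $B^{\otimes p}\to HH(B)$ [NS, §III.2].

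An invariant trace $HH(B)\to k[-d]$ and a class $\omega\in H^d(B)$ therefore define an element of $H^{(p-1)d}(C_p;k)$, namely
$$k[-d]^{\otimes p}\xrightarrow{\ \omega^{\otimes p}\ }B^{\otimes p}\longrightarrow HH(B)\longrightarrow k[-d].$$
Quasi-isomorphisms that respect the invariant trace preserve this element. For an $E_\infty$-algebra, the composite $B^{\otimes p}\to HH(B)\to B$ is the equivariant multiplication.

Take $\omega\ne0$. For $(H^*(M),\Theta)$ the element is zero, since $\omega^p=0$ strictly. For $(C^*(M),\theta)$ it is the integral over $M$ of Steenrod's total power of $\omega$. This is nonzero because $P^0$, or $Sq^0$ when $p=2$, is the identity. ∎

## 6. Torsion primes: proof of Theorem C

For the presentation in Theorem C, the Künneth theorem and base change reduce us to simple $G$ and $k=\mathbb F_p$. At a non-torsion prime $s=0$, and the presentation is Mukilraj's.

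The remaining cohomology rings $H=H^*(G;k)$ are classical [MT, Chapter IV §2 and Chapter VII §§5–6]. For $p=2$ the table gives $h_i$ in parentheses when $h_i>2$.

| $p$ | $G$ | degrees $n_i$ | degrees of the $y_j$ |
|---|---|---|---|
| 2 | $G_2$ | 3(4), 5 | |
| 2 | $F_4$ | 3(4), 5, 15, 23 | |
| 2 | $E_6$ | 3(4), 5, 9, 15, 17, 23 | |
| 2 | $E_7$ | 3(4), 5(4), 9(4), 15, 17, 23, 27 | |
| 2 | $E_8$ | 3(16), 5(8), 9(4), 15(4), 17, 23, 27, 29 | |
| 3 | $F_4$ | 3, 7, 11, 15 | 8 |
| 3 | $E_6$ | 3, 7, 9, 11, 15, 17 | 8 |
| 3 | $E_7$ | 3, 7, 11, 15, 19, 27, 35 | 8 |
| 3 | $E_8$ | 3, 7, 15, 19, 27, 35, 39, 47 | 8, 20 |
| 5 | $E_8$ | 3, 11, 15, 23, 27, 35, 39, 47 | 12 |

The only other case is $Spin(n)$, $n\ge7$, at $p=2$. It has one generator in each odd degree $3\le n_i<n$, with $h_i$ the least power of 2 such that $h_in_i\ge n$. It has one more generator, of height 2 and degree $2^m-1$, where $2^{m-1}<n\le2^m$.

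Order the generators by degree. We need the following numerical facts.

- **(N1)** The numbers $n_j-1$ for $j\le s$ are smaller than all $n_i-1$ for $i>s$, and smaller than all $d_l$. For $p=2$, also $h_1\ge\dots\ge h_r$.
- **(N2)** For $p$ odd, no $|y_j|$ has the form $n_i+n_l$.
- **(N3)** For $p=2$, if $h_j\ge8$ then $h_jn_j/2<\min_ih_in_i$.
- **(N4)** For $p=2$, $\ \sum_{j\le s}(h_j/2-1)n_j\le\sum_{i>s}(n_i-1)$.

For the exceptional groups these are read from the table. For $Spin(n)$, (N1) and (N3) follow from the definition of $h_i$.

To check (N4) for $Spin(n)$, note that the numbers $e_j=h_jn_j/2$, $j\le s$, are distinct even integers in $[n/2,n)$. Match $j$ with the height 2 generator of degree $e_j+1$, or with the extra generator if $e_j+1=n$. This matching is injective, and the matched generator has $n_i-1\ge e_j$.

**Lemma 4.** *The ring $O=H_*(\Omega G;k)$ is $k[z_1,\dots,z_r,w_1,\dots,w_s]/(z_1^p,\dots,z_s^p)$. Here $\sigma w_j=0$, and the classes $a_i=\sigma z_i$ are the odd primitives dual to the $x_i$.*

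These rings are classical. We include a proof to fix the generators.

*Proof.* The Eilenberg–Moore spectral sequence $\operatorname{Ext}_H(k,k)\Rightarrow O$ is one of Hopf algebras, and its edge map is $\sigma$ [Ka]. By Bott's theorem, $O$ is even.

For $p=2$ the second page is the stated algebra. Its generators $z_i$ and $w_j$ are primitive, of filtrations 1 and 2. It is even, so the spectral sequence collapses.

For $p$ odd the second page is $k[z,w]\otimes\Lambda(e_1,\dots,e_s)$, where $e_j$ is primitive of filtration 1 and degree $p|z_j|+1$. Differentials preserve primitives and raise filtration by at least 2. So the $z_i$ and $w_j$ are cycles.

Each $e_j$ must support a differential. By (N1), its only possible target is $z_j^p$, except that $z_1^9$ has the right degree for $e_2$ when $(G,p)=(E_8,3)$. That class dies on the page where $e_1$ kills $z_1^3$. Hence $e_j$ kills $z_j^p$, and $E_\infty$ is again the stated algebra.

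Lift the generators to $O$. Let $j\le s$, and suppose that $z_i^p=0$ for $i<j$. By (N1), every element of positive degree below $|z_j|$ has zero $p$th power. So $z_j^p$ is primitive. It has filtration greater than $p$. By (N1), every nonzero primitive of $E_\infty$ in such a filtration has degree greater than $p|z_j|$. Hence $z_j^p=0$. A dimension count finishes the proof. ∎

At a torsion prime, $\operatorname{Tor}^O(k,k)$ is thus infinite-dimensional, so $C_*(\Omega G;k)$ is not formal. At an odd torsion prime, $\operatorname{Ext}_H(k,k)$ has odd classes, so $C^*(G;k)$ is not formal. This proves the negative half of Theorem B(2).

Hepworth [He, Theorem 1 and Proposition 3] shows that
$$\mathbb H_*(LG;k)=O\otimes H^{-*},\qquad \Delta=\sum_i\partial_i\otimes\delta_i.$$
Here $\partial_i=(\lambda_i\otimes1)\psi$, where $\psi$ is the coproduct and $\lambda_i=\sigma^*x_i$. The operator $\delta_i$ is Pontryagin multiplication by $a_i$, transported by Poincaré duality. Both are derivations, and the $\partial_i$ commute because $O$ is cocommutative.

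Multiplication by $a_i$ is the transpose of the derivation $(a_i\otimes1)\psi$ of $H$. Integration by parts identifies $\delta_i$ with that derivation, up to a sign that we absorb in $x_i$.

**Step 1: we may assume $\delta_i=\partial/\partial x_i$.** The classes $[a_i,a_l]$ and $a_i^2$ are even primitives. They vanish by (N2) when $p$ is odd, and because $H$ has no even generators when $p=2$. So the $\delta_i$ anticommute and square to zero.

Suppose that $\delta_ix_l=\delta_{il}$ for all $i$ and all $l<j$. For $l<j$, the operator $P_l=1-x_l\delta_l$ satisfies $\delta_lP_l=0$ and commutes with the other $\delta_i$. For $i\ge j$ we have $\delta_ix_j=\delta_{ij}$ by degree. Replace $x_j$ by $P_1\cdots P_{j-1}x_j$. This changes it by a decomposable and gives $\delta_ix_j=\delta_{ij}$ for all $i$.

For $p$ odd, also replace $y_j$ by $P_1\cdots P_ry_j$, which every $\delta_i$ kills. The change lies in the ideal generated by odd elements, so still $y_j^p=0$.

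For $p=2$ we must check that the new $x_j$ satisfies $x_j^h=0$, where $h=h_j$. We use the following observation.

> In a finite connected commutative Hopf algebra $K$ over $\mathbb F_2$, an element killed by $(a\otimes1)\psi$ for all functionals $a$ on the indecomposables is a square.

Indeed, take a Borel presentation of $K$. These derivations differ from the partial derivatives by a unitriangular matrix, and the common kernel of the partial derivatives consists of squares.

Write $H^{(m)}$ for the Hopf subalgebra of $m$th powers, for $m$ a power of 2. Since $(\delta_i\otimes1)\psi=\psi\delta_i$, every $\delta_i\otimes1$ kills $\psi x_j-x_j\otimes1$. So this element lies in $H^{(2)}\otimes H$. Therefore $\zeta=x_j^h$ satisfies
$$\psi\zeta-\zeta\otimes1\in H^{(2h)}\otimes H^{(h)}.$$
Also, $\zeta$ is decomposable in $H^{(h)}$, because the original $x_j$ had zero $h$th power. The observation, applied to $H^{(h)}$, gives $\zeta\in H^{(2h)}$. But $|\zeta|$ is an odd multiple of $h$, so $\zeta=0$.

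By a dimension count, the new generators give the same presentation of $H$.

**Step 2: we may assume $\partial_iw_j=0$.** The span $L$ of the $\lambda_i$ is the image of $\sigma^*$. It is closed under Steenrod operations, hence under $p$th powers. So $L$ is the space of primitives of the Hopf subalgebra $U\subset O^\vee$ that it generates [MM, §6].

Let $O'$ be the Hopf kernel of the surjection $O\to U^\vee$. Every $\partial_i$ kills $O'$, and the sequence of indecomposables $QO'\to QO\to L^\vee$ is exact [MM, §§3–4]. Since $\sigma w_j=0$, we can change $w_j$ by a decomposable so that it lies in $O'$.

**Step 3: the shear.** We can now adapt [Mu, Proposition 8.4]. By Step 2,
$$\partial_i=\sum_lc_{il}\,\frac{\partial}{\partial z_l},\qquad c_{il}=\partial_iz_l.$$
The matrix $(c_{il})$ is unitriangular. Also $\partial c_{il}/\partial z_l=0$, since $|c_{il}|<|z_l|$.

Put $\xi_i=\sum_{l\ge i}c_{il}x_l$. For $p=2$ we have $\xi_i^{h_i}=0$, by (N1). Hence $x_i\mapsto\xi_i$ defines an algebra automorphism $\Phi$ of $O\otimes H$ fixing $O$ and the $y_j$.

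Let $\Delta_0=\sum_l\frac{\partial}{\partial z_l}\frac{\partial}{\partial x_l}$. For $o\in O[y]$,
$$\Delta_0(o\,\xi_{i_1}\cdots\xi_{i_m})=\sum_a(-1)^{a-1}\partial_{i_a}\big(o\,\xi_{i_1}\cdots\widehat{\xi_{i_a}}\cdots\xi_{i_m}\big).$$
Since the $\partial_i$ commute, $\partial_i\xi_l=\partial_l\xi_i$. So the terms in which a derivative falls on some $\xi$ cancel in pairs. What remains is $\Phi\Delta(o\,x_{i_1}\cdots x_{i_m})$. Thus $\Delta_0\Phi=\Phi\Delta$, which proves the presentation.

**Classification.** The presentation depends only on the degrees and heights of the generators of $H$. These are invariants of the graded algebra; for $p=2$ they are read from the subalgebras generated by $2^a$th powers. Conversely, $H^{-*}$ is the quotient of $\mathbb H_*(LG;k)$ by the ideal generated by the elements of positive degree. ∎

## 7. Formality with duality in characteristic 2

It remains to prove the positive half of Theorem B(2). By products, base change and part 1, we may assume that $k=\mathbb F_2$ and that $G$ is simple with 2-torsion. Put $C=C^*(G;k)$.

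### Formality

Let $\mathcal M$ be the minimal free associative dg model of $C$. It is connected and of finite type, and every quasi-isomorphism from $\mathcal M$ to itself is an automorphism [HL].

The multiplication of $G$ is represented by a dg algebra map $\nu\colon\mathcal M\to\mathcal M\otimes\mathcal M$. Its two projections to $\mathcal M$ are automorphisms. After composing with their inverses, we may assume that $\nu$ is counital.

Let $\mathcal H$ be the quotient of $\mathcal M$ by the ideal generated by commutators and boundaries. Maps from $\mathcal M$ to commutative algebras with zero differential are exactly the algebra maps from $\mathcal H$. In particular, $\nu$ induces a counital comultiplication on $\mathcal H$.

Borel's structure theorem does not require coassociativity [MM, Theorem 7.11]. So $\mathcal H$ is a tensor product of monogenic algebras whose heights are powers of 2 or infinite.

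Fix $j$, and write $h=h_j$. We first construct a map
$$g'_j\colon\mathcal M\to k[x]/(x^{h/2+1}),\qquad |x|=n_j,$$
given on $H^{n_j}$ by $a_j$.

- If $h=2$, use a bar cocycle $z$ representing $z_j$, as in §5.
- If $h=4$, Lemma 4 gives $z^2=db$ in the dual of the bar construction. Then $zx+bx^2$ is a twisting cochain, which defines the map.
- If $h\ge8$, put $S=k[x_1,\dots,x_r]$. Choosing cocycles gives an $A_\infty$-map $S\to C^{\otimes r}\simeq C^*(G^r)\to C$, whose last arrow is induced by the diagonal. It is an isomorphism on cohomology below degree $D=\min_ih_in_i$. So a free model of $C$ is obtained from one of $S$ by adjoining generators of degree at least $D-1$. By (N3), $k[x_j]/(x_j^{h/2+1})$ vanishes in degrees at least $D$. The projection from $S$ to this algebra therefore extends by sending the new generators to zero.

Regard $g_j'$ as a map from $\mathcal H$. A Borel generator that it sends to $x$ has height greater than $h/2$, hence at least $h$. So we may define $g_j\colon\mathcal H\to k[x]/(x^h)$ by the same values on the generators of degree $n_j$, and by zero on the others. It is still given on $H^{n_j}$ by $a_j$.

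The composite
$$\mathcal M\xrightarrow{\ \text{iterated }\nu\ }\mathcal M^{\otimes r}\xrightarrow{\ \otimes g_j\ }\bigotimes_jk[x_j]/(x_j^{h_j})=H$$
induces a surjection on the indecomposables of cohomology. By dimension it is a quasi-isomorphism. Hence there is an $A_\infty$-map $f\colon H\to C$ inducing the identity on cohomology.

### Duality

We correct $f$ by an algebraic version of Moser's argument for volume forms.

For $h\ge4$ a power of 2, the Hochschild cohomology of $k[x]/(x^h)$ is $k[x,z,w]/(x^h,z^2)$. For $h=2$ it is $k[x,z]/(x^2)$ [Ho]. Here $z=d/dx$. The classes $x,z,w$ have Hochschild lengths $0,1,2$ and polynomial weights $1,-1,-h$.

The BV operator associated with $\Theta$ preserves weight and lowers length by one. It therefore vanishes on the generators and on all products of two generators, except that $\Delta(zx)=[z,x]=1$. The BV identity gives $\Delta=\partial_z\partial_x$; compare [Ya]. By the Künneth theorem [LZ], $HH^*(H;H)$ is the BV algebra displayed in Theorem C.

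Write
$$f^*\theta=(1+\kappa_q+\kappa_{q+1}+\cdots)\,\Theta,$$
where $\kappa_m$ has length $m$ and total degree zero, and $q\ge1$. By Theorem C, $\bar c[G]=1=\Delta(z_1x_1)$ lies in the image of $\Delta$. So $f^*\theta$ lies in the image of Connes' operator. Since $\Delta$ is homogeneous, $\kappa_q=\Delta V$ for some $V$ of length $q+1$ and homological degree $-1$.

We claim that $V$ can be chosen as a sum of monomials $ob$ with $b^2=0$. Here $o$ is a monomial in the $z_i,w_j$, and $b$ is a monomial in the $x_i$.

Suppose that a term $ob$ has $b^2\ne0$. Then $b$ involves no $x_i$ with $i>s$. Writing $|b|$ for its cohomological degree, (N4) gives
$$|o|<|b|\le\sum_{j\le s}(h_j/2-1)n_j\le\sum_{i>s}|z_i|.$$
So $o$ omits some $z_i$ with $i>s$. It follows that
$$\Delta\big(z_ix_i\,\Delta(ob)\big)=\Delta(ob).$$
We may therefore replace $ob$ by $z_ix_i\,\Delta(ob)$. This has the required form because $x_i^2=0$, which proves the claim.

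For a term $ob$ with $b^2=0$, choose a normalized cocycle $\hat o$ representing $o$, and put $W=b\hat o$. Then $W$ is a cocycle with $W\smile W=0$. Hence $\phi=\mathrm{id}+W$ is an $A_\infty$-automorphism of $H$.

The trace $\Theta$ sees only Hochschild chains of length zero, so
$$(\phi^*\Theta-\Theta)(b_0[b_1|\cdots|b_q])=\sum_{i=0}^q\int_GW(b_i,\dots,b_q,b_0,\dots,b_{i-1}).$$
By Tradler's formula for $\Delta$ [Tr], this says that $\phi^*\Theta=(1+\Delta W)\Theta$. On traces of length at least $q$, the map $\phi^*$ is the identity modulo traces of length greater than $q$.

Composing $f$ with these automorphisms, one for each term of $V$, therefore removes $\kappa_q$ without introducing terms of smaller length. The total degree zero part of $HH^*(H;H)$ is finite-dimensional. After finitely many repetitions, $f^*\theta=\Theta$. This completes the proof of Theorem B. ∎

## References

- [A+] V. Angeltveit, A. Blumberg, T. Gerhardt, M. Hill, T. Lawson, M. Mandell, *Topological cyclic homology via the norm*, arXiv:1401.5001.
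- [BHM] M. Bökstedt, W. C. Hsiang, I. Madsen, *The cyclotomic trace and algebraic K-theory of spaces*, Invent. Math. 111 (1993).
- [BR] C. Brav, N. Rozenblyum, *The cyclic Deligne conjecture and Calabi–Yau structures*, arXiv:2305.10323.
- [CC] G. Carlsson, R. Cohen, *The cyclic groups and the free loop space*, Comment. Math. Helv. 62 (1987).
- [EL] J. Evans, Y. Lekili, *Generating the Fukaya categories of Hamiltonian G-manifolds*, J. Amer. Math. Soc. 32 (2019).
- [He] R. Hepworth, *String topology for Lie groups*, J. Topol. 3 (2010).
- [HL] S. Halperin, J.-M. Lemaire, *Notions of category in differential algebra*, Lecture Notes in Math. 1318 (1988).
- [Ho] T. Holm, *Hochschild cohomology rings of algebras k[X]/(f)*, Beiträge Algebra Geom. 41 (2000).
- [Jo] J. D. S. Jones, *Cyclic homology and equivariant homology*, Invent. Math. 87 (1987).
- [Ka] R. Kane, *The Homology of Hopf Spaces*, North-Holland, 1988.
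- [LZ] J. Le, G. Zhou, *On the Hochschild cohomology ring of tensor products of algebras*, J. Pure Appl. Algebra 218 (2014).
- [Ma] E. Malm, *String topology and the based loop space*, arXiv:1103.6198.
- [Me] L. Menichi, *String topology for spheres*, arXiv:math/0609304.
- [MM] J. Milnor, J. Moore, *On the structure of Hopf algebras*, Ann. of Math. 81 (1965).
- [MNO] R. McGowan, F. Naef, B. O'Callaghan, *Non-formality of S² via the free loop space*, arXiv:2405.12047.
- [MT] M. Mimura, H. Toda, *Topology of Lie Groups I and II*, Amer. Math. Soc., 1991.
- [Mu] Mukilraj K, *BV rigidity in the string topology of compact Lie groups*, arXiv:2610.04164.
- [NS] T. Nikolaus, P. Scholze, *On topological cyclic homology*, Acta Math. 221 (2018).
- [Ro] J. Rognes, *The circle action on topological Hochschild homology of complex cobordism and the Brown–Peterson spectrum*, arXiv:1905.06698.
- [Tr] T. Tradler, *The Batalin–Vilkovisky algebra on Hochschild cohomology induced by infinity inner products*, Ann. Inst. Fourier 58 (2008).
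- [Ya] T. Yang, *A Batalin–Vilkovisky algebra structure on the Hochschild cohomology of truncated polynomials*, arXiv:0707.4213.
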